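\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fs}{\mathfrak s}
\newcommand{\BB}{\mathscr B}
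\newcommand{\MM}{\mathscr M}
\newcommand{\sG}{\mathsf G}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}

\title[Unicity of types]{Unicity of types for $p$-adic classical groups and their quaternionic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a $p$-adic classical group or a quaternionic form of one, with $p$ odd. Miyauchi--Stevens and Skodlerack--Ye attached a semisimple type to each Bernstein block of $G$. We show that this type is unique up to induction between compact open subgroups. We also show that every other type of the block, on any compact open subgroup, is obtained from it by such inductions, their inverses, sums and summands. For blocks of depth zero, and for unramified blocks when the residue field has more than three elements, the typical representations of a maximal compact subgroup are exactly those which contain a semisimple type. This stricter form of unicity is false in general: we give a counterexample for $\Sp_{20}$ and for its quaternionic form.
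\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field $F$, whose residue field has characteristic $p$ and $q$ elements. The category of smooth complex representations of $G$ is the product of its blocks $\mathcal R^{\fs}(G)$, indexed by the Bernstein components $\fs$ \cite{Be}.

By a \emph{pair} $(K,\tau)$ we mean a compact open subgroup $K$ with a finite-dimensional smooth representation $\tau$. The pair is \emph{$\fs$-typical} if the compactly induced representation $\ind_K^G\tau$ lies in $\mathcal R^{\fs}(G)$. It is an \emph{$\fs$-type} if, in addition, $\tau$ is irreducible and occurs in every irreducible object of the block \cite{BK98}. There are two basic problems:
\begin{itemize}
\item to construct a type for each component;
\item to account for all the types, and all the typical pairs, of a component.
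\end{itemize}

The first problem was solved by Bushnell and Kutzko for $\GL_N$ \cite{BK93,BK99} and by S\'echerre and Stevens for its inner forms \cite{SeS}. For odd $p$ it was solved by Miyauchi and Stevens for classical groups \cite{MS}, and by Skodlerack and Ye for their quaternionic forms \cite[Theorem 1.1]{SY}. Recent preprints \cite{Ty,Co} construct types for all reductive groups, and Nie \cite{Nie} describes the Hecke algebras of such types.

The second problem is known as the unicity of types. It goes back to Henniart \cite{He} for $\GL_2$ and to Pa\v sk\=unas \cite{Pa} for the cuspidal components of $\GL_N$. In depth zero there are results of Latham \cite{La} for cuspidal components, of Nadimpalli \cite{Na} for $\GL_N$, and of Mondal and Nadimpalli \cite{MN} for hyperspecial subgroups of split classical groups with $q>5$. Latham and Nevins \cite{LN1,LN2} conjectured that every type of a tame cuspidal representation on a maximal compact subgroup is induced from one of Yu's types. They proved this for toral representations of simply connected groups, under a condition on the depth.

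From now on $p$ is odd and $G$ is a symplectic, unitary or special orthogonal group, or a quaternionic form. Our aim is to strengthen the existence theorem of \cite{MS,SY} to a theorem of existence and uniqueness.

Types cannot be unique up to conjugacy, since induction between compact open subgroups does not change $\ind_K^G\tau$. We therefore introduce the commutative monoid $\MM(G)$ generated by symbols $[K,\tau]$, one for each $G$-conjugacy class of pairs, subject to
\begin{equation}\label{E:relations}
[K,\tau\oplus\tau']=[K,\tau]+[K,\tau'],\qquad
[K,\tau]=[K',\Ind_K^{K'}\tau]\quad (K\subseteq K').
\end{equation}
Each relation takes place inside one compact group, and there is no cancellation. The isomorphism class of $\ind_K^G\tau$ depends only on $[K,\tau]$. We call $a$ a \emph{summand} of $b$ if $b=a+c$ for some $c\in\MM(G)$.

A \emph{semisimple pair} $(J,\lambda)$ consists of the group $J$ of a self-dual semisimple stratum and an irreducible representation $\lambda$ containing a semisimple character of the stratum. Thus $\lambda=\kappa\otimes\rho$, with $\kappa$ a $\beta$-extension and $\rho$ a representation of a finite reductive group. If $\rho$ is cuspidal (Definition \ref{D:type}) we speak of a \emph{semisimple type}. The covers $(J_P,\lambda_P)$ of \cite{MS,SY} induce to semisimple types, so they define the same classes in $\MM(G)$. Here is our first main result.

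\begin{thm}\label{T:main}
Let $(K,\tau)$ be any pair and let $\fs$ be any Bernstein component of $G$.
\begin{itemize}
\item[(i)] The class $[K,\tau]$ is a finite sum of classes of semisimple pairs $(J_i,\lambda_i)$. In particular
\[
\ind_K^G\tau\cong\bigoplus_i\ind_{J_i}^G\lambda_i .
\]
\item[(ii)] All semisimple types of $\fs$ have the same class $t_{\fs}\in\MM(G)$.
\item[(iii)] The pair $(K,\tau)$ is $\fs$-typical if and only if $[K,\tau]$ is a summand of a multiple of $t_{\fs}$. If $\fs$ is cuspidal, this holds if and only if $[K,\tau]$ is a multiple of $t_{\fs}$.
\end{itemize}
\end{thm}

For instance, any two presentations of a cuspidal representation as a compactly induced representation are joined by a finite chain of conjugations and inductions, read in either direction. The description of $K_0$ by Bartels and L\"uck \cite{BL} gives such a relation only after adding an auxiliary summand to both sides. Part (ii) may be compared with \cite[\S4]{SY}. There two semisimple types are shown to be essentially conjugate, in the non-quaternionic case and under a hypothesis on the parabolic subgroups used to build them. For equality in $\MM(G)$ neither restriction is needed.

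We outline the proof of (i). The exhaustion arguments of \cite{BK93,St05,Dat} find a semisimple character in a representation by moving in the building, and they may discard part of the representation at each move. We move in a canonical direction, read off from the nilradical of a derived stratum in the spirit of Kempf \cite{Ke}. The elements which intertwine the current character then fix the new point. By Clifford theory the move is the inverse of an induction, so nothing is discarded.

One would like to know whether a single induction is enough when $K$ is a maximal compact subgroup. This is the statement predicted by the unicity conjecture, and our other two results address it. We call $\fs$ \emph{unramified} if it has a semisimple type whose stratum generates a product of unramified extensions of $F$.

\begin{thm}\label{T:unram}
Suppose that $\fs$ has depth zero, or that $\fs$ is unramified and $q>3$. Let $K$ be the stabilizer of a point of the building, for example a maximal compact subgroup. An irreducible representation of $K$ is $\fs$-typical if and only if it contains a semisimple type $(J,\lambda)$ of $\fs$ with $J\subseteq K$.
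\end{thm}

\begin{thm}\label{T:counter}
Let $G$ be $\Sp_{20}(F)$ or its quaternionic form, with $p$ any odd prime. There are a maximal compact subgroup $K$ and an irreducible representation $\tau$ of $K$ such that $\ind_K^G\tau$ is irreducible and cuspidal, but $\tau$ contains no semisimple character. In particular $(K,\tau)$ is a type which contains no semisimple type.
\end{thm}

So inverses of inductions are really needed in Theorem \ref{T:main}. For $p>7$ the example is tame and toral, and it contradicts the conjecture of Latham and Nevins (Remark \ref{R:LN}). For ramified components we do not give a closed list of the typical representations of a given $K$.

\subsection*{Structure of the paper}
Section \ref{S:prelim} fixes notation and states the results we quote. Theorem \ref{T:main}(i) is proved in Section \ref{S:reduction}, and parts (ii) and (iii) in Section \ref{S:comparison}. Sections \ref{S:unram} and \ref{S:counter} contain the proofs of Theorems \ref{T:unram} and \ref{T:counter}.

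\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
Let $D$ be $F$, a quadratic extension of $F$, or the quaternion division algebra over $F$, with its standard involution. Let $h$ be a non-degenerate $\epsilon$-hermitian form on a right $D$-vector space $V$. The group $G$ is the isometry group of $h$. In the orthogonal case over $F$ we take the special orthogonal group instead, and we exclude the split $\mathrm{SO}_2$. Put $A=\End_D(V)$. An element of $A$ is \emph{skew} if it lies in the Lie algebra of $G$.

A \emph{point} is a self-dual $\fo_D$-lattice function $y$ on $V$ with rational jumps, normalized by $y(t+1)=y(t)\mathfrak p_F$. Points correspond to affine classes of self-dual lattice sequences \cite[\S2]{Sk3}. A point defines filtrations $\fa_t(y)\supseteq\fa_{t+}(y)$ of $A$ and groups
\[
G_y=G\cap\fa_0(y)^\times,\qquad G_y^+=G\cap(1+\fa_{0+}(y)).
\]
Every compact subgroup of $G$ lies in some $G_y$. We write $y\le z$ if $\fa_0(z)\subseteq\fa_0(y)$, or equivalently $\fa_{0+}(y)\subseteq\fa_{0+}(z)$. In that case $G_y^+\subseteq G_z^+\subseteq G_z\subseteq G_y$. The symbol $\gr_y$ denotes the graded object associated with the filtration given by $y$.

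Fix a character $\psi_F$ of $F$ of conductor $\mathfrak p_F$, and let $\tr\colon A\to F$ be the reduced trace, taken down to $F$. For $c\in A$ put $\psi_c(1+a)=\psi_F(\tr(ca))$.

\begin{lem}\label{L:clifford}
Let $Q\subseteq K'\subseteq K$ be compact open subgroups and let $\vartheta$ be a character of $Q$ whose intertwining in $K$ is contained in $K'$. Then $\Ind_{K'}^K$ is a bijection between the irreducible representations of $K'$ and of $K$ which contain $\vartheta$.
\end{lem}

\begin{proof}
By Mackey's formula, induction identifies the endomorphism algebras of $\Ind_Q^{K'}\vartheta$ and $\Ind_Q^K\vartheta$.
\end{proof}

\subsection{Semisimple characters}
Let $\beta$ be the element, possibly zero, of a self-dual semisimple stratum $[\Lambda,n,0,\beta]$. It generates over the centre of $D$ a product of fields $E$. Let $B$ be the centralizer of $\beta$ in $A$, put $G_\beta=G\cap B$, and let $\BB_\beta$ be the set of points which are $\fo_E$-lattice functions. For $y\in\BB_\beta$ put
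\[
\fb_t(y)=B\cap\fa_t(y),\qquad G_{\beta,y}=G_\beta\cap G_y,\qquad G_{\beta,y}^+=G_\beta\cap G_y^+ .
\]
Let $r(\beta)$ be minus the critical exponent divided by the $F$-period of $\Lambda$, and put $r(0)=\infty$. This number does not depend on $\Lambda$.

For $y\in\BB_\beta$ we have the usual lattices $\fh_y\subseteq\fj_y\subseteq\fa_{0+}(y)$ and the groups
\[
\tilde H^1_y=1+\fh_y,\qquad H^1_y=G\cap\tilde H^1_y,\qquad J^1_y=G\cap(1+\fj_y),\qquad J_y=G_{\beta,y}J^1_y .
\]
A \emph{semisimple character} always means a self-dual semisimple character $\theta_y$ of the whole group $H^1_y$. It is the restriction of a unique semisimple character $\tilde\theta_y$ of $\tilde H^1_y$ invariant under the involution defining $G$. Its transfer to $z\in\BB_\beta$ is written $\theta_z$. We use the following results.

\begin{itemize}
\item[(F1)] The characters $\theta_y$ and $\theta_z$ agree on $H^1_y\cap H^1_z$. The group $\fb_0(y)^\times(1+\fj_y)$ normalizes $\tilde\theta_y$. The quotient $J^1_y/H^1_y$ is abelian and the pairing $\theta_y([\cdot,\cdot])$ on it is non-degenerate, so that $J^1_y$ has a unique irreducible representation $\eta_y$ containing $\theta_y$. The intertwining of $\theta_y$ in $G$ is $J^1_yG_\beta J^1_y$, and the intertwining spaces of $\eta_y$ have dimension at most one. See \cite[\S\S2--4]{KS} and \cite[\S4]{Sk3}.

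\item[(F2)] Consider a self-dual decomposition of $V$ into $E\otimes D$-modules which splits $y$, and a parabolic subgroup whose Levi factor is its stabilizer. Then $H^1_y$, $J^1_y$ and their intersections with the groups $1+\fa_t(y)$ have Iwahori decompositions, and $\theta_y$ is trivial on the unipotent factors. A defining sequence $\beta=\gamma_0,\dots,\gamma_l=0$ can be chosen block diagonal. It is then a defining sequence at every point $z$ obtained from $y$ by translating the blocks. If $B_i$ is the centralizer of $\gamma_i$ and $r_i=r(\gamma_{i-1})$, then
\begin{equation}\label{E:hj}
\fh_z=\fb_{0+}(z)+\sum_{i=1}^l B_i\cap\fa_{(r_i/2)+}(z),\qquad
\fj_z=\fb_{0+}(z)+\sum_{i=1}^l B_i\cap\fa_{r_i/2}(z).
\end{equation}
See \cite[\S3]{St05}, \cite[\S5]{St08}, \cite[\S\S4--5]{Sk1} and \cite[\S8]{Sk3}.

\item[(F3)] If a semisimple character $\theta'$ at a point $y'$ intertwines with $\theta_y$ in $G$, then there is an isometry $g$ such that $y'\in g\BB_\beta$ and $\theta'$ is the transfer of ${}^g\theta_y$ to $y'$. See \cite{KSS} and \cite[\S6]{Sk2}, and compare \cite[Proposition 4.1]{SY}.
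\end{itemize}

For $m>0$ put $H_y^{(m)}=H^1_y\cap(1+\fa_m(y))$. Define $J_y^{(m)}$ and $\tilde H_y^{(m)}$ in the same way, and use the exponent $(m+)$ for the intersections with $1+\fa_{m+}(y)$.

\begin{defn}
Let $m\ge0$ be rational. An \emph{$m$-truncated character at $y$} is the restriction to $H_y^{(m+)}$ of a semisimple character $\theta_y$, for some $\beta$ with $y\in\BB_\beta$ and $m<r(\beta)$.
\end{defn}

Let $s\colon A\to B$ be a tame corestriction commuting with the adjoint involution. It is a map of $B$-bimodules, and $s(\fa_t(y))=\fb_t(y)$ for all $y\in\BB_\beta$. Let $0<m<r(\beta)$. For $c\in\fa_{-m}(y)$, write $X_y(c)$ for the class of $s(c)$ in the piece of degree $-m$ of $\gr_y(B)$. It determines, and is determined by, the restriction of $\psi_c$ to $1+\fb_m(y)$.

\begin{itemize}
\item[(F4)] There is a subgroup $S$ of $1+\fa_{0+}(y)$, normalizing $\tilde H_y^{(m)}$, such that the intertwining of $\tilde\theta_y|_{\tilde H_y^{(m+)}}$ in $A^\times$ is $SB^\times S$. The $S$-orbit of the character $\tilde\theta_y\psi_c$ of $\tilde H_y^{(m)}$ consists of the characters $\tilde\theta_y\psi_{c'}$ with $X_y(c')=X_y(c)$. If $c$ and $c'$ are skew, the conjugating element can be taken in $S\cap G$. See \cite[(1.4.10), (3.3.2), (3.3.9)]{BK93}, \cite[\S3]{St05} and \cite[\S5]{Sk1}. The last assertion is Glauberman's fixed point lemma for the involution of the pro-$p$ group $S$.

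\item[(F5)] Suppose that $c$ is skew and that the graded algebra $\gr(E)[X_y(c)]$ is reduced. This says that the derived stratum is equivalent to a semisimple one. Then the character $\theta_y\psi_c$ of $H_y^{(m)}$ is an $m'$-truncated character at $y$ for some $m'<m$. Indeed $\beta+c$ is congruent modulo $\fa_{(-m)+}(y)$ to the element $\beta'$ of a self-dual semisimple stratum with $r(\beta')\ge m$. The groups $H_y^{(m)}$ of $\beta$ and $\beta'$ coincide, and multiplication by $\psi_c$ matches their semisimple characters. See \cite[(2.2.8), (3.3.20)]{BK93}, \cite[\S3]{St05}, \cite[\S\S6--7]{SkS}, \cite[\S3]{MS}, \cite[\S\S4--5]{Sk1} and \cite[\S4]{Sk2}.
\end{itemize}

\subsection{$\beta$-extensions}
A $\beta$-extension $\kappa_y$ is a particular extension of $\eta_y$ to $J_y$. The semisimple pairs containing $\theta_y$ are the $(J_y,\kappa_y\otimes\rho)$, where $\rho$ is an irreducible representation of $G_{\beta,y}/G_{\beta,y}^+$. By (F1) and Lemma \ref{L:clifford}, they induce to the irreducible representations of $G_y$ containing $\theta_y$. We need the transfer property of \cite[\S4]{St08} and \cite[\S6]{Sk3}.

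\begin{itemize}
\item[(F6)] If $y\le x$ in $\BB_\beta$ and $\kappa_y$ is a $\beta$-extension, there is a $\beta$-extension $\kappa_x$ such that
\[
\Ind_{G_{\beta,x}J^1_y}^{G_{\beta,x}G_x^+}\kappa_y\cong\Ind_{J_x}^{G_{\beta,x}G_x^+}\kappa_x .
\]
\end{itemize}

\begin{defn}\label{D:type}
The semisimple pair $(J_x,\kappa_x\otimes\rho)$ is a \emph{semisimple type} if $\rho$ has no non-zero vector fixed by $G_{\beta,z}^+$, for any $z\in\BB_\beta$ with $\fb_0(z)\subsetneq\fb_0(x)$.
\end{defn}

Equivalently, $\rho$ is cuspidal on the identity component and no split orthogonal plane occurs in the reductive quotient at $x$.

\begin{lem}\label{L:summand}
For every semisimple pair $(J_y,\lambda)$ there is a semisimple type $(J_x,\lambda_x)$ with $y\le x$ such that $\Ind_{J_y}^{G_y}\lambda$ is a summand of $\Ind_{J_x}^{G_y}\lambda_x$.
\end{lem}

\begin{proof}
Write $\lambda=\kappa_y\otimes\rho$. Choose $x\in\BB_\beta$ with $\fb_0(x)\subseteq\fb_0(y)$ minimal such that $\rho$ has non-zero $G_{\beta,x}^+$-invariants. Sliding $x$ towards $y$, we may assume $y\le x$. Let $\rho_x$ be an irreducible constituent of these invariants and take $\kappa_x$ from (F6). Then $\lambda_x=\kappa_x\otimes\rho_x$ is a semisimple type, and
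\[
\Ind_{J_x}^{G_y}\lambda_x\cong\Ind_{J_y}^{G_y}\bigl(\kappa_y\otimes\Ind_{G_{\beta,x}}^{G_{\beta,y}}\rho_x\bigr).
\]
The inner induced representation contains $\rho$.
\end{proof}

\subsection{Covers}
Let $x\in\BB_\beta$. Choose a self-dual decomposition $V=\bigoplus_{j=-k}^kW_j$ exactly subordinate to the stratum at $x$, as in \cite[\S2]{SY}. The integer $k$ is the number of general linear factors of $G_{\beta,x}/G_{\beta,x}^+$. Let $M$ be the stabilizer of the decomposition and let $P=MU$ be a parabolic subgroup. Put $J_P=H^1_x(J_x\cap P)$ and $J_M=J_x\cap M$. For a semisimple pair $(J_x,\lambda)$, let $\lambda_P$ be the representation of $J_P$ on the $(J_x\cap U)$-invariants of $\lambda$, and let $\lambda_M$ be its restriction to $J_M$.

\begin{itemize}
\item[(F7)] We have $\lambda\cong\Ind_{J_P}^{J_x}\lambda_P$. The map $\lambda\mapsto\lambda_M$ is a bijection between the irreducible representations of $J_x$ containing $\theta_x$ and those of $J_M$ containing its restriction. The pair $(J_x,\lambda)$ is a semisimple type if and only if $(J_M,\lambda_M)$ is a cuspidal type of $M$. In that case $(J_P,\lambda_P)$ is a cover of $(J_M,\lambda_M)$, so $(J_x,\lambda)$ is a type for a component with Levi subgroup $M$. Every component arises in this way. See \cite[\S\S5--7]{St08}, \cite[\S5]{MS}, \cite[\S8]{Sk3} and \cite[\S3]{SY}.

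\item[(F8)] Two cuspidal types of $M$ for the same component of $M$ are conjugate in $M$. The conjugating element can be chosen to match the two lattice functions on each $W_j$ up to translation. See \cite[\S11]{KSS} and \cite[\S13]{Sk3} for the classical factor, and \cite{SeS} for the linear factors.
\end{itemize}

The \emph{rank} of a component is the dimension of the split centre of its Levi subgroup. In (F7) it equals $k$.

\section{Reduction to semisimple pairs}\label{S:reduction}

The main result of this section is the following inductive step.

\begin{prop}\label{P:step}
There is an integer $N\ge1$, depending only on $\dim_FV$, with the following property. Let $\tau$ be an irreducible representation of $G_y$ containing an $m$-truncated character at $y$, with $m>0$. Then there are points $z,w$ with $y\le z$ and $w\le z$, and an irreducible representation $\tau'$ of $G_z$, such that
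\begin{itemize}
\item[(i)] $\tau\cong\Ind_{G_z}^{G_y}\tau'$;
\item[(ii)] $\tau'$ contains an $m'$-truncated character at $w$, with $m'<m$ and $m'\in\frac1N\ZZ$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main}(i), granting Proposition \ref{P:step}]
By \eqref{E:relations} we may assume that $K=G_y$ and that $\tau$ is irreducible. For some integer $m\ge0$, the representation $\tau$ is trivial on $G\cap(1+\fa_{m+}(y))$. So it contains an $m$-truncated character with $\beta=0$. We argue by induction on $m\in\frac1N\ZZ$.

If $m=0$, then $\tau$ is induced from a semisimple pair. Otherwise
\[
[G_y,\tau]=[G_z,\tau']=[G_w,\Ind_{G_z}^{G_w}\tau'].
\]
Each irreducible constituent of the last representation contains $\tau'$, and hence an $m'$-truncated character at $w$. The induction hypothesis applies to it.
\end{proof}

\subsection{The canonical direction}
Let $\tau$ contain the restriction of $\theta_y$ to $H_y^{(m+)}$, where $0<m<r(\beta)$. Since $H_y^{(m)}/H_y^{(m+)}$ is abelian, $\tau$ contains a character
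\[
\vartheta=\theta_y\psi_c\quad\text{of }H_y^{(m)},\qquad c\in\fa_{-m}(y)\text{ skew}.
\]
Put $X=X_y(c)$ and $R=\gr(E)[X]$, and let $\fn$ be the nilradical of $R$. It is a graded ideal, stable under the adjoint involution, and $R/\fn$ is a product of graded fields.

\begin{cons}\label{C:direction}
Let $\sV=\gr_y(V)$, with the non-degenerate form induced by $h$. Write $\sV[\fn^j]$ for the submodule killed by $\fn^j$. Define a decreasing filtration by
\[
\sV_{\ge k}=\sum_{i,j\ge0,\ i-j=k}\fn^i\sV\cap\sV[\fn^{j+1}],\qquad k\in\ZZ .
\]
Its terms are graded and stable under $R$ and $\gr(D)$, and $\fn\sV_{\ge k}\subseteq\sV_{\ge k+2}$.

The filtration is self-dual. To see this, choose a common splitting $\sV=\bigoplus\sV^{a,b}$ with
\[
\fn^i\sV=\bigoplus_{a\ge i}\sV^{a,b},\qquad \sV[\fn^{j+1}]=\bigoplus_{b\le j}\sV^{a,b}.
\]
Then $\sV_{\ge k}=\bigoplus_{a-b\ge k}\sV^{a,b}$. Since $(\fn^i\sV)^\perp=\sV[\fn^i]$, the dual splitting has the same properties with $a$ and $b$ exchanged. Hence $\sV_{\ge k}^\perp=\sV_{\ge1-k}$.

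The filtration therefore refines $y$ to a self-dual chain of $\fo_E$-$\fo_D$-lattices. A Witt decomposition splitting this chain gives a self-dual decomposition $V=\bigoplus_kV_k$ into $E\otimes D$-modules which splits $y$ and satisfies $\sV_{\ge k}=\bigoplus_{l\ge k}\gr_y(V_l)$. Let $z\in\BB_\beta$ be obtained from $y$ by raising the degrees in $V_k$ by $k\varepsilon$, where $\varepsilon>0$ is a sufficiently small rational number. Then $y\le z$, and $G_z$ is the stabilizer of the filtration in $G_y$.
\end{cons}

Call the block $\Hom_D(V_k,V_l)$ \emph{positive} if $l>k$ and \emph{negative} if $l<k$. Let $U$ be the unipotent subgroup of $G$ defined by the positive blocks.

Deleting the negative blocks of $c$ keeps it skew. It does not change $X$, because $s$ is a bimodule map and $X$ preserves the filtration. By (F4) it replaces $\vartheta$ by a $G_y^+$-conjugate. So we assume from now on that $c$ has no negative blocks. Then $c\in\fa_{-m}(z)$ and $\psi_c$ is trivial on $U$.

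\begin{lem}\label{L:canonical}
The intertwining of $\vartheta$ in $G_y$ is contained in $G_z$.
\end{lem}

\begin{proof}
Let $g\in G_y$ intertwine $\vartheta$. A character of a pro-$p$ group which is invariant under an involution is determined by its restriction to the fixed points. Hence $g$ intertwines the character $\tilde\theta_y\psi_c$ of $\tilde H_y^{(m)}$.

By (F4) we can write $g=u_1bu_2$ with $u_1,u_2\in S$ and $b\in B^\times$. Necessarily $b\in\fb_0(y)^\times$. Again by (F4), $b$ intertwines two characters $\tilde\theta_y\psi_{c_1}$ and $\tilde\theta_y\psi_{c_2}$ with $X_y(c_1)=X_y(c_2)=X$. Now $b$ normalizes $\tilde\theta_y$ and $1+\fb_m(y)$. Restricting to this group shows that the class of $b$ commutes with $X$.

Since $S$ acts trivially on $\sV$, the action of $g$ on $\sV$ commutes with $R$. So it preserves every $\sV_{\ge k}$.
\end{proof}

By Lemma \ref{L:clifford} we have $\tau\cong\Ind_{G_z}^{G_y}\tau'$ for an irreducible $\tau'$ containing $\vartheta$.

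\subsection{Lowering the level}

\begin{lem}\label{L:lower}
The representation $\tau'$ contains an $m_1$-truncated character at $z$ for some $m_1<m$.
\end{lem}

\begin{proof}
Put $Q=H_y^{(m)}(J_y^{(m)}\cap U)$. By (F1) and (F2), the restriction of $\theta_y$ to $H_y^{(m)}$ extends to a character $\theta_U$ of $Q$ trivial on $J_y^{(m)}\cap U$. Since $Q/H_y^{(m)}$ is abelian, $\tau'$ contains $\theta_U\psi_c\chi$ for some character $\chi$ of this quotient. The quotient embeds in $J^1_y/H^1_y$, so $\chi=\theta_y([j,\cdot])$ for some $j\in J^1_y$. The element $j$ fixes $\psi_c$, and it normalizes $Q$ because $[J^1_y,J_y^{(m)}]\subseteq H_y^{(m+)}$. Thus $\theta_U\psi_c\chi$ is $J^1_y$-conjugate to $\theta_U\psi_c$, and $\tau'$ contains $\theta_U\psi_c$.

As $\varepsilon$ is small, $\fa_m(z)\subseteq\fa_m(y)$. By \eqref{E:hj}, the non-positive blocks of $\fh_z$ lie in $\fh_y$ and its positive blocks lie in $\fb_0(y)+\fj_y$. Hence $H_z^{(m)}\subseteq Q$. The characters $\theta_z$ and $\theta_U$ agree on $H_z^{(m)}$. Indeed both are trivial on the factor in $U$ of its Iwahori decomposition, and both equal $\theta_y$ on the other two factors. So $\tau'$ contains the character $\theta_z\psi_c$ of $H_z^{(m)}$.

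Up to shifts of degree, $\gr_z(V)=\bigoplus_k\sV_{\ge k}/\sV_{\ge k+1}$, and $X_z(c)$ is the map induced by $X$. The ideal $\fn$ acts trivially on this module. Therefore $\gr(E)[X_z(c)]$ is a quotient of $R/\fn$ by a graded ideal, and it is reduced. Now apply (F5) at $z$.
\end{proof}

\subsection{Optimal points}
The next lemma completes the proof of Proposition \ref{P:step}. It is a version of the optimal point argument of Moy and Prasad \cite{MP}.

\begin{lem}
There is an integer $N$, depending only on $\dim_FV$, such that every $m_1$-truncated character at a point $z$ restricts to an $m'$-truncated character at a point $w\le z$, with $m'\le m_1$ and $m'\in\frac1N\ZZ$.
\end{lem}

\begin{proof}
Let $\beta$ now denote the element attached to the given character. Choose a self-dual decomposition $V=\bigoplus_{j=-k}^kW_j$ into $E\otimes D$-modules which splits $z$, such that $W_j$ is simple for $j\ne0$ and $W_0$ has no non-zero totally isotropic submodule. Translating $W_{\pm j}$ by $\pm t_j$ gives points $w=w(t_1,\dots,t_k)$ of $\BB_\beta$.

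For a suitable origin of the coordinates, the jumps of $w$ on $W_{\pm j}$ lie in $\pm t_j+\frac1{N_0}\ZZ$ and those on $W_0$ lie in $\frac1{N_0}\ZZ$. Here $N_0$ depends only on $\dim_FV$. We may also assume that the numbers $r_i/2$ in \eqref{E:hj} lie in $\frac1{N_0}\ZZ$, since each $r_i$ can be computed on a lattice sequence of bounded period.

Consider the $(t,u)\in\mathbb R^k\times\mathbb R_{\ge0}$ such that
\[
\fa_{0+}(w)\subseteq\fa_{0+}(z),\qquad
\fa_{(r_i/2)+}(w)\subseteq\fa_{(r_i/2)+}(z)\ \text{ for all }i,\qquad
\fa_{u+}(w)\subseteq\fa_{m_1+}(z).
\]
In an adapted basis these inclusions amount to finitely many weak linear inequalities. Their coefficients lie in $\{0,\pm1,\pm2\}$ and their constants in $\frac1{N_0}\ZZ$. The resulting polyhedron contains $(z,m_1)$, and the first inclusion bounds $t$. So $u$ attains its minimum $m'\le m_1$ at a vertex $(w,m')$. By Cramer's rule this vertex is rational, with denominators bounded in terms of $\dim_FV$.

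We have $w\le z$, and $H_w^{(m'+)}\subseteq H_z^{(m_1+)}$ by \eqref{E:hj}. On the smaller group $\theta_z=\theta_w$ by (F1).
\end{proof}

\section{Comparison of semisimple types}\label{S:comparison}

Let $(J_x,\lambda)$ be a semisimple type, with $M$, $P$ and $\lambda_M$ as in (F7). Let $\mathscr A$ be the set of points obtained from $x$ by translating the blocks $W_j$. Call $z\in\mathscr A$ \emph{generic} if the decomposition is exactly subordinate to the stratum at $z$. This excludes a locally finite family of hyperplanes.

By \eqref{E:hj} and (F1), neither $J_M$ nor the restriction of $\theta_z$ to $M$ depends on $z$. So by (F7), for each generic $z$ there is a semisimple type $(J_z,\lambda_z)$ whose associated pair $(J_{z,P},\lambda_{z,P})$ is a cover of $(J_M,\lambda_M)$. The following lemma uses the familiar averaging operator between two covers; compare \cite[Lemma 4.2]{Nie}.

\begin{lem}\label{L:slide}
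The class $[J_z,\lambda_z]$ does not depend on the generic point $z\in\mathscr A$.
\end{lem}

\begin{proof}
By subdividing a segment, it suffices to compare generic points $z_1,z_2$ for which $G_{z_1}$ and $G_{z_2}$ lie in a common group $G_w$. Let $(K_1,\lambda_1)$ and $(K_2,\lambda_2)$ be the two covers, both realized on the space of $\lambda_M$.

Order the blocks according to the translation from $z_1$ to $z_2$. This gives opposite parabolic subgroups $MU^+$ and $MU^-$ such that, by \eqref{E:hj},
\[
K_1\cap U^+\subseteq K_2\cap U^+,\qquad K_2\cap U^-\subseteq K_1\cap U^- .
\]
For any smooth representation $\pi$ of $G$, averaging over $K_2\cap U^+$ then defines a map
\[
\Hom_{K_1}(\lambda_1,\pi)\longrightarrow\Hom_{K_2}(\lambda_2,\pi).
\]
It commutes with the projections of both sides to $\Hom_{J_M}(\lambda_M,\pi_{U^+})$. These projections are bijective because the pairs are covers \cite[Theorem 7.9]{BK98}. So the averaging map is bijective for every $\pi$.

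It is thus represented by an isomorphism $\ind_{K_2}^G\lambda_2\to\ind_{K_1}^G\lambda_1$. By construction this isomorphism is compactly induced from a map $\Ind_{K_2}^{G_w}\lambda_2\to\Ind_{K_1}^{G_w}\lambda_1$. Compact induction is exact and faithful, so the latter map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(ii)]
Take two semisimple types of $\fs$, attached to $(\beta,x)$ and $(\beta',x')$. After conjugating one of them, (F8) allows us to assume that they have the same $M$, the same $(J_M,\lambda_M)$ and the same set $\mathscr A$. By Lemma \ref{L:slide} we may move both to a point $z$ which is generic for $\beta$ and for $\beta'$.

The two covers agree on $J_M$ and are trivial on the unipotent factors of their Iwahori decompositions. So they agree on the intersection of their groups, and the representations of $G_z$ which they induce have a common constituent. Both induced representations are irreducible, so they are isomorphic.
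\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(iii)]
If $[K,\tau]$ is a summand of a multiple of $t_{\fs}$, then $\ind_K^G\tau$ is a summand of an object of $\mathcal R^{\fs}(G)$.

Conversely, let $(K,\tau)$ be $\fs$-typical and write $[K,\tau]=\sum_i[J_i,\lambda_i]$ as in (i). Each $(J_i,\lambda_i)$ is $\fs$-typical. By Lemma \ref{L:summand} its class is a summand of the class of a semisimple type. That type must belong to $\fs$, so its class is $t_{\fs}$ by (ii).

If $\fs$ is cuspidal, then $k=0$ for the point $x$ of Lemma \ref{L:summand}. Hence $x$ is a vertex of $\BB_\beta$, so $x=y$, and $(J_i,\lambda_i)$ is itself a semisimple type.
\end{proof}

When $\ind_K^G\tau$ is irreducible, so is every representation met in the proof of (i). Only the second relation in \eqref{E:relations} is then used. With (F8) this gives the chains mentioned after Theorem \ref{T:main}.

\section{Unramified components}\label{S:unram}

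We prove Theorem \ref{T:unram} by running Proposition \ref{P:step} backwards. Two invariants of a component are needed: its rank and a central character.

\subsection{A lemma on finite reductive groups}
Let $\sG$ be the group of points of a connected reductive group over a finite field. The \emph{rank} of an irreducible representation of $\sG$ is the dimension of the split centre of the Levi subgroup in its cuspidal support. Rank is preserved by Harish-Chandra restriction. By (F7) and the proof of Lemma \ref{L:summand}, a semisimple pair $(J_y,\kappa_y\otimes\rho)$ is typical for a component whose rank is that of the constituents of $\rho$ on the identity component.

\begin{lem}\label{L:finite}
Let $\sP=\sM\sU$ be a parabolic subgroup of $\sG$, and let $\xi\ne0$ be a representation of $\sP$ with $\xi^{\sU}=0$. Then the constituents of $\Pi=\Ind_{\sP}^{\sG}\xi$ do not all have the same rank.
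\end{lem}

\begin{proof}
Let $\sQ=\sL\sN$ be a parabolic subgroup such that $\sL$ and $\sM$ contain a common maximal split torus. By Mackey's formula, $\Pi^{\sN}$ has the summand
\begin{equation}\label{E:mackey}
\Ind_{\sP\cap\sL}^{\sL}\bigl(\xi^{\sP\cap\sN}\bigr).
\end{equation}
Moreover $\Pi^{\sN}$ is a sum of conjugates of such terms, one for each $\sP$-orbit on the conjugates of $\sQ$.

Suppose that all constituents of $\Pi$ have rank $k$. Taking for $\sQ$ the opposite parabolic subgroup $\sP^-=\sM\sU^-$, we see that all constituents of $\xi|_{\sM}$ have rank $k$.

We first reduce to the case where $\sM$ is a maximal Levi subgroup with split centre of dimension $k$. Let $\sL_0\subseteq\sM$ be the Levi subgroup in the cuspidal support of a constituent of $\xi|_{\sM}$. Let $a$ be a generic real cocharacter of the split centre of $\sL_0$, and let $v$ be a central cocharacter of $\sM$ defining $\sP$. Let $\sL(t)\sN(t)$ be the parabolic subgroup defined by $a+tv$. As $t$ runs from $-\infty$ to $+\infty$, the group $\sP\cap\sN(t)$ increases from $\sM\cap\sN(0)$ to $(\sM\cap\sN(0))\sU$. Its invariants in $\xi$ are non-zero at first and zero at the end. So there is a largest $t$ for which $\xi'=\xi^{\sP\cap\sN(t)}$ is non-zero.

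For this $t$, the group $\sP\cap\sL(t)$ is a maximal parabolic subgroup of $\sL(t)$ with Levi factor $\sL_0$, and its unipotent radical has no invariants in $\xi'$. By \eqref{E:mackey} we may replace $(\sG,\sP,\xi)$ by $(\sL(t),\sP\cap\sL(t),\xi')$.

After this reduction $\xi|_{\sM}$ is cuspidal and $\Pi$ has no cuspidal constituent. Let $\sQ$ be a maximal parabolic subgroup. By cuspidality, \eqref{E:mackey} vanishes unless $\sQ=\sP$ or $\sQ=\sP^-$. It also vanishes for $\sQ=\sP$. Summing over the conjugacy classes of maximal parabolic subgroups, we get
\[
\sum_{\sQ}\dim\Pi^{\sN}=\dim\xi .
\]
It follows also that $\Pi$ is generated by $\Pi^{\sU^-}\cong\xi|_{\sM}$. So $\Pi$ is a quotient of the Harish-Chandra induction $\Pi'$ of $\xi|_{\sM}$. The two have the same dimension, hence $\Pi\cong\Pi'$. But for $\Pi'$ both $\sP$ and $\sP^-$ contribute $\dim\xi$ to the sum above. This is a contradiction.
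\end{proof}

\subsection{Central characters}
Let $\mu$ be the group of elements of $E^\times\cap G$ of finite order prime to $p$. It is central in $G_\beta$ and lies in every $G_{\beta,y}$.

\begin{lem}\label{L:central}
If the semisimple pairs $(J_y,\kappa_y\otimes\rho_1)$ and $(J_y,\kappa_y\otimes\rho_2)$ are typical for the same component, then $\mu$ acts on $\rho_1$ and $\rho_2$ by the same character.
\end{lem}

\begin{proof}
We drop the index $y$. The restriction of a parabolically induced representation to a compact subgroup is unchanged by unramified twists of the inducing representation. So both pairs occur in a generic, hence irreducible, induced representation of the block. By (F1) they are intertwined by some $b\in G_\beta$. Put $Q=J^1\cap{}^bJ^1$. We have
\[
\Hom_Q\bigl(\kappa\otimes\rho_1,{}^b(\kappa\otimes\rho_2)\bigr)=\Hom_Q(\kappa,{}^b\kappa)\otimes\Hom(\rho_1,{}^b\rho_2),
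\]
and the first factor is a line. An element $\zeta\in\mu$ commutes with $b$ and fixes a non-zero vector of this space. It suffices to show that the root of unity $e$ by which $\zeta$ acts on the line is $1$.

We use the standard character computation for a coprime action on a Heisenberg representation. Let $\chi$ be the character of $\kappa$. Write $Q^\zeta$ for the centralizer of $\zeta$ in $Q$, and similarly for other groups. The pairing of (F1) is non-degenerate on $(J^1/H^1)^\zeta=(J^1)^\zeta/(H^1)^\zeta$. Conjugating by $(J^1)^\zeta$ then shows that, for $u\in(J^1)^\zeta$,
\[
\chi(\zeta u)=\begin{cases}\chi(\zeta)\theta(u)&\text{if }u\in H^1,\\0&\text{otherwise.}\end{cases}
\]
In a finite quotient of $Q$, the map $(g,u)\mapsto g\zeta ug^{-1}$ from $Q\times Q^\zeta$ to $\zeta Q$ is surjective with fibres of equal size. Using probability measures, we obtain
\[
e=\int_Q\overline{\chi(\zeta u)}\;{}^b\chi(\zeta u)\,du
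=\int_{Q^\zeta}\overline{\chi(\zeta u)}\;{}^b\chi(\zeta u)\,du
=\frac{|\chi(\zeta)|^2}{[Q^\zeta:(H^1\cap{}^bH^1)^\zeta]},
\]
because $b$ intertwines $\theta$. So $e\ge0$, and $e=1$.
\end{proof}

\begin{lem}\label{L:span}
Suppose that $\beta=0$, or that $E$ is a product of unramified extensions of $F$ and $q>3$. Then every point fixed by $\mu$ lies in $\BB_\beta$.
\end{lem}

\begin{proof}
There is nothing to prove if $\beta=0$. Otherwise it suffices to show that $\mu$ generates $\fo_E$ as an $\fo_F$-algebra, since $\mathfrak p_F\fo_E$ is the radical of $\fo_E$.

The elements of order two in $\mu$ give the idempotents of the orbits of the involution on the factors of $E$. A stable factor with trivial involution equals $F$. For a stable factor with non-trivial involution, the elements of norm one generate the residue field. For two exchanged factors, the elements $(t,\bar t^{-1})$ generate the product of the two residue fields unless inversion extends to a field automorphism. That happens only for $\mathbb F_3$. We conclude by Nakayama's lemma.
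\end{proof}

\subsection{Proof of Theorem \ref{T:unram}}
An irreducible representation of $K$ which contains a type of $\fs$ is clearly typical. Conversely, let $\tau$ be an irreducible $\fs$-typical representation of $K=G_y$. By Lemma \ref{L:summand} it suffices to show that $\tau$ contains a semisimple character at $y$. We use induction on $m\in\frac1N\ZZ$ such that $\tau$ contains an $m$-truncated character at $y$. The case $m=0$ is trivial.

Let $m>0$ and take $z,w,\tau'$ from Proposition \ref{P:step}. The constituents of $\Ind_{G_z}^{G_w}\tau'$ are $\fs$-typical, so by induction they contain semisimple characters at $w$. Since $G_w^+$ is normal in $G_w$ and lies in $G_z$, the representation $\tau'$ contains such a character $\theta_w$. By (F3) we may assume that its element $\beta$ satisfies the hypothesis of Lemma \ref{L:span}.

Let $\sP$ be the image of $G_{\beta,w}\cap G_z$ in $\sG=G_{\beta,w}/G_{\beta,w}^+$. By (F1) and Lemma \ref{L:clifford}, $\tau'$ is induced from a representation $\kappa_w\otimes\xi$ of $J_w\cap G_z$, where $\xi$ is an irreducible representation of $\sP$. Hence the pair
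\[
\bigl(J_w,\ \kappa_w\otimes\Ind_{\sP}^{\sG}\xi\bigr)
\]
is $\fs$-typical. By Lemma \ref{L:central}, $\mu$ acts on $\Ind_{\sP}^{\sG}\xi$ by scalars. So its image lies in $\sP$, and $\mu\subseteq G_z\subseteq G_y$. By Lemma \ref{L:span} both $z$ and $y$ lie in $\BB_\beta$.

Consequently $\sP$ meets the identity component of $\sG$ in a parabolic subgroup with unipotent radical $G_{\beta,z}^+/G_{\beta,w}^+$. On the identity component, all constituents of $\Ind_{\sP}^{\sG}\xi$ have the rank of $\fs$. By Lemma \ref{L:finite}, the radical has non-zero invariants in $\xi$. It is normal in $\sP$, so it acts trivially.

Thus $\tau'$ contains the restriction of $\kappa_w$ to $G_{\beta,z}^+J^1_w$. Apply (F6) to $w\le z$ and to $y\le z$, and restrict to $G_z^+$. This gives
\[
\Ind_{G_{\beta,z}^+J^1_w}^{G_z^+}\kappa_w\cong\Ind_{J^1_z}^{G_z^+}\eta_z\cong\Ind_{G_{\beta,z}^+J^1_y}^{G_z^+}\kappa_y .
\]
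The middle representation is irreducible by (F1), so it occurs in $\tau'$. Hence $\tau'$ contains $\theta_y$, and so does $\tau$.\qed

\section{A type which contains no semisimple character}\label{S:counter}

We prove Theorem \ref{T:counter}. Starting from a cuspidal type, we exchange some of its root subgroups for others, so that the new group fixes a point which the old one does not.

\subsection{The group}
Put $F'=F$ in the split case. In the quaternionic case let $F'/F$ be unramified quadratic. Fix a uniformizer $\varpi$ of $F$, put $(e_1,e_2)=(14,6)$, and let
\[
V^i=F'(\varpi_i),\qquad\varpi_i^{e_i}=\varpi,\qquad V=V^1\perp V^2 .
\]
Equip $V^i$ with the alternating $F'$-bilinear form $f_i(v^*v')$. Here $*$ is the $F'$-automorphism $\varpi_i\mapsto-\varpi_i$, and $f_i$ is the coefficient of $\varpi_i^{-1}$ in the basis $\varpi_i^{-1},\dots,\varpi_i^{e_i-2}$.

In the split case $G=\Sp(V)$. In the quaternionic case let $\Phi$ act on $V^i$ as the Frobenius of $F'$ followed by multiplication by $\varpi_i^{e_i/2}$. Then $\Phi^2=\varpi$. Since both $e_i/2$ are odd, $\Phi$ is a semilinear similitude with multiplier $-\varpi$. So $V$ is a vector space over $D=F'\oplus F'\Phi$, and the centralizer $G$ of $\Phi$ in $\Sp(V)$ is the quaternionic form of $\Sp_{20}$.

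We work in $A'=\End_{F'}(V)$. All the lattices of $A'$ defined below are stable under the adjoint involution and under conjugation by $\Phi$. Assign degrees by
\[
\deg\varpi_1^k=6k+3,\qquad\deg\varpi_2^k=14k+7 .
\]
Then $\varpi$ raises degrees by $84$, the map $\Phi$ raises them by $42$, and the form pairs opposite degrees. After division by $84$ the degrees define a point $x$.

In this section $\fa_n$, for $n\in\ZZ$, is the filtration of $A'$ by degree. Superscripts $11$, $22$ and $\mathrm{off}$ denote its two diagonal blocks and its off-diagonal part. The degrees which occur in these three parts are $6\ZZ$, $14\ZZ$ and $2\ZZ$ respectively. The space $\Hom_{F'}(V^2,V^1)$ has dimension $84$, and multiplication by $\varpi_1$ and $\varpi_2$ identifies its graded pieces in the $42$ even degrees of a period. So in each even degree, the off-diagonal graded piece of the Lie algebra of $G$ has $q^2$ elements.

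\subsection{The cuspidal type}
Let $\beta=\varpi_1^{-1}\oplus\varpi_2^{-1}$. Its two components are minimal and skew, of degrees $-6$ and $-14$. It gives a skew semisimple stratum with $\BB_\beta=\{x\}$ and defining sequence $\beta,\ 0\oplus\varpi_2^{-1},\ 0$. By \eqref{E:hj} we have $H^1_x=J^1_x=G\cap(1+\fh)$, where
\[
\fh=\fa_6^{11}+\fa_{14}^{22}+\fa_8^{\mathrm{off}} .
\]
The character $\theta=\psi_\beta$ of this group is semisimple. We have $J_x=ZJ^1_x\supseteq G_\beta$, where $Z=\{\pm1\}\times\{\pm1\}$ acts by scalars on the two summands. Let $\lambda$ be the extension of $\theta$ to $J_x$ which is trivial on $Z$. By (F1) the intertwining of $\theta$ is $J_x$. Hence $\pi=\ind_{J_x}^G\lambda$ is irreducible and cuspidal, and its $\theta$-eigenspace is the line spanned by a function $v$ supported on $J_x$.

\subsection{The exchange}
A \emph{matrix unit} is an element of $A'$ which sends one monomial $\varpi_i^k$ to another and kills the monomials not proportional to the first. Let $\mathfrak u$ be the $\fo_{F'}$-span of the off-diagonal matrix units of degree exactly $6$, and put
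\[
\fm=\fa_6^{11}+\fa_{14}^{22}+\mathfrak u+\fa_{10}^{\mathrm{off}} .
\]
We have $\fm^2\subseteq\fa_{12}\subseteq\fm$. The $22$-block of $\mathfrak u^2$ vanishes because $12\notin14\ZZ$, so the $22$-block of $\fm^2$ lies in $\fa_{16}$. It follows that $\tr(\beta\fm^2)\subseteq\mathfrak p_{F'}$. Thus $\psi_\beta$ is a character of $G\cap(1+\fm)$. Extend it trivially over $Z$ to a character $\lambda'$ of
\[
J'=Z\,\bigl(G\cap(1+\fm)\bigr).
\]

Both $J_x$ and $J'$ lie in $J''=Z\,(G\cap(1+\fa_6))$. The first omits the off-diagonal piece of degree $6$, and the second omits that of degree $8$. So both have index $q^2$, and $J''=J'J_x$. The characters $\lambda$ and $\lambda'$ agree on $J_x\cap J'$, and $\Ind_{J_x}^{J''}\lambda$ is irreducible. Comparing dimensions gives
\begin{equation}\label{E:exchange}
\Ind_{J'}^{J''}\lambda'\cong\Ind_{J_x}^{J''}\lambda .
\end{equation}

\begin{lem}\label{L:K}
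Some maximal compact subgroup $K$ of $G$ contains $J'$ but not $J^1_x$.
\end{lem}

\begin{proof}
Give the monomials new degrees according to the following table, extended so as to commute with adding $42$.
\[
\begin{array}{c|ccccccc|ccc}
&\multicolumn{7}{c|}{V^1}&\multicolumn{3}{c}{V^2}\\\hline
\text{old}&3&9&15&21&27&33&39&7&21&35\\
\text{new}&0&0&0&21&42&42&42&21&21&21
\end{array}
\]
On each summand the new degree is an odd, non-decreasing function of the old one. So the new degrees define a point $y$, fixed by $Z$. A matrix unit lies in the order of $y$ exactly when it does not lower the new degree.

No matrix unit of positive old degree in a diagonal block lowers the new degree. Up to adding $42$, the off-diagonal units of positive old degree which do lower it are
\[
7\mapsto9,\qquad33\mapsto35,\qquad7\mapsto15,\qquad27\mapsto35 .
\]
Their old degrees are $2$ and $8$, and the last two account for all off-diagonal units of degree $8$. Hence $J'\subseteq G_y$ and $J^1_x\not\subseteq G_y$. Since $G$ is simply connected, $G_y$ is the intersection of the maximal compact subgroups containing it. One of these is the required $K$.
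\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
Take $K$ from Lemma \ref{L:K} and put $\tau=\Ind_{J'}^K\lambda'$. By \eqref{E:exchange} we have $\ind_K^G\tau\cong\pi$. So $\tau$ is irreducible and occurs exactly once in $\pi$. It is generated by a $\lambda'$-eigenvector lying in the span of $J''v$. This span equals that of $J'v$, so the $\tau$-isotypic subspace of $\pi$ lies in the span of $Kv$.

Suppose that $\tau$ contains a semisimple character. By (F3), and because $\BB_\beta=\{x\}$, this character is ${}^g\theta$ for some $g\in G$ with $gJ^1_xg^{-1}\subseteq K$. Its eigenspace in $\pi$ is the line spanned by $gv$. So $gv$ lies in the span of $Kv$, which forces $g\in KJ_x$. But then $J^1_x\subseteq K$, contrary to the choice of $K$.
\end{proof}

\begin{rmk}\label{R:LN}
For $p>7$ the fields $F(\varpi_i)$ are tamely ramified, and $(J_x,\lambda)$ is the type given by Yu's construction \cite{Yu} for a toral datum of depths $1/14$ and $1/6$. Every Yu type of $\pi$ is conjugate to it \cite{HM}. So $\tau$ contains no Yu type, and the condition on the depth in \cite{LN1} cannot simply be dropped. The chain $K\supseteq J'\subseteq J''\supseteq J_x$ is an instance of Theorem \ref{T:main}(iii).
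\end{rmk}

\end{document}
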